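\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand\cstar{{\rm C}^*}
\newcommand\omin{\otimes_{\rm min}}
\newcommand\omax{\otimes_{\rm max}}
\newcommand\Tloc{{\mathcal T}_{\rm loc}}
\newcommand\Tq{{\mathcal T}_{\rm q}}
\newcommand\Tns{{\mathcal T}_{\rm ns}}
\newcommand\wloc{\omega_{\rm loc}}
\newcommand\wq{\omega_{\rm q}}
\newcommand\wns{\omega_{\rm ns}}
\newcommand\St{{\rm St}}

\begin{document}

\title[The Largest Bell Violation]{Group Operator Systems and the Largest Bell Violation for a Given Number of Settings}
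\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far quantum correlations can be from local ones when the number of measurement settings is fixed and the number of outcomes is free. For games with $m$ players having $N_1,\dots,N_m$ questions, the supremum of the ratio of the quantum value to the classical value is exactly $N_1\cdots N_m/(1+\sum_i(N_i-1))$. For arbitrary bipartite Bell functionals with $N$ settings per party, the largest violation differs from $N$ by less than $1/2$. This closes the gap between the known bounds, of orders $\sqrt N/\log N$ and $N$. A violation of order $N$ is already reached with polynomially many outcomes and polynomial dimension. We also find all detector efficiencies at which nonlocality can be observed with given numbers of settings, and deduce that the bounds of Massar and Pironio are sharp. The lower bounds come from amplifying a difference between two tensor products of group operator systems.
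\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the distance between three operator system structures that arise from discrete groups. Farenick, Kavruk, Paulsen and Todorov \cite{FKPT} associate with a generating set $\mathfrak u$ of a group ${\rm G}$ the operator system
\[
\cl S(\mathfrak u)\,=\,{\rm span}\{1,u,u^*\,:\,u\in\mathfrak u\}\,\subseteq\,\cstar({\rm G}).
\]
For two parties with two binary measurements each, they identify the local, the quantum and the non-signalling boxes with the states of three tensor products of such systems. The same description is available for any number of parties, settings and outcomes. A nonlocal game is then a positive element $g$ of the underlying vector space, and its classical, quantum and non-signalling values $\wloc(g)$, $\wq(g)$ and $\wns(g)$ are its norms in the three structures. It is shown in \cite{FKPT} that tensor products of this kind differ. We ask by how much.

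This is the problem of the largest Bell violation. That bipartite violations are unbounded was shown by Junge, Palazuelos, P\'erez-Garc\'ia, Villanueva and Wolf \cite{JPPVW} by operator space methods. With $N$ settings, $K$ outcomes and local dimension $d$, the violation is $O(\min\{N,K,d\})$; see \cite{JP,PV}. Buhrman, Regev, Scarpa and de Wolf \cite{BRSW} matched the bounds in $K$ and $d$ up to logarithmic factors, using exponentially many settings. In terms of $N$, the best lower bound known to us is the bound of order $\sqrt N/\log N$ of Junge and Palazuelos \cite{JP} (see also \cite{Regev}). The order $N/\log N$ is known for non-signalling boxes \cite{APV}. For quantum boxes the quadratic gap, which is discussed in the survey \cite{PV}, has to the best of our knowledge remained open.

We solve this problem, for any number of parties and with the exact constant. In Theorem \ref{main} we show that, over all games in which the $i$th of $m$ players has $N_i$ questions,
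\begin{equation}\label{formula}
\sup_g\frac{\wq(g)}{\wloc(g)}\,=\,\sup_g\frac{\wns(g)}{\wloc(g)}\,=\,\frac{N_1\cdots N_m}{1+\sum_{i=1}^m(N_i-1)}\,.
\end{equation}
For two players with $N$ questions each, this is $N^2/(2N-1)$. If coefficients of both signs are allowed, as in \cite{JPPVW,JP}, then the largest bipartite violation lies strictly between $N-\frac12$ and $N+\frac12$ (Theorem \ref{signed}). The upper estimate improves the bound $2N-1$ of Loubenets \cite{Loubenets}. The games that approach \eqref{formula} have very many outcomes. In Theorem \ref{poly} we therefore give a second construction, with a perfect quantum strategy, with classical value $O(1/N)$, and with $K$ and $d$ polynomial in $N$.

The same games answer a question about imperfect detectors. Massar and Pironio \cite{MP} showed that a bipartite experiment with $N_1$ and $N_2$ settings has a local model if its detectors have efficiency at most $(N_1+N_2-2)/(N_1N_2-1)$. For $m$ parties with $N$ settings they proposed the bound $m/((m-1)N+1)$. These bounds are known to be sharp for two settings \cite{Eberhard,LS}; for constructions with more settings, see \cite{VPB,PVB,Miklin}. In Theorem \ref{detect} we treat arbitrary numbers of settings and arbitrary efficiencies. It follows that both bounds are the true thresholds in all cases.

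From \cite{FKPT} we take the description of boxes as states. Our argument resembles one there in separating two tensor products by one explicit element and then moving that element to larger systems by completely positive maps. The main step is Lemma \ref{amplify}. If the maps are chosen to be averages over many copies, then any such separation, however small, becomes a family of tests that a quantum box passes almost surely and that no deterministic strategy can pass simultaneously. We apply this to all circuits of a binary matroid at once. The inequalities attached to the circuits are variants of those of Braunstein and Caves \cite{BC} and of Mermin \cite{Mermin1}. Measuring many copies of a state with a single setting is a known device; see, for example, \cite{SCB}. The local models behind our upper bounds are of the kind used by Vorob'ev \cite{Vorobev} and in \cite{MP}.

\section{Boxes and Tensor Products of Group Operator Systems}\label{s_boxes}

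In this section, we fix notation and recall the correspondence between boxes and states. We refer to \cite{KPTT} for the minimal and the maximal tensor products of operator systems, both of which are associative and functorial. We write $[N]=\{1,\dots,N\}$.

Let $A$ be a set with $K$ elements, and identify $\ell^\infty(A)$ with $\cstar(\bb Z_K)$. The C$^*$-algebra of the free product of $N$ copies of $\bb Z_K$ is the universal C$^*$-algebra generated by $N$ projection valued measures $(e_{t,a})_{a\in A}$, $t\in[N]$. Let $\cl F(N,A)$ be the span of the projections $e_{t,a}$. This is the operator system $\cl S(\mathfrak u)$, where $\mathfrak u$ is the union of the cyclic factors. The same construction in $\cstar(\bb Z_K^N)=C(A^N)$ gives an operator system $\cl C(N,A)$. For $K=2$ these are the systems $NC(N)$ and $C(N)$ of \cite{FKPT}. In both cases the only linear relations are $\sum_ae_{t,a}=1$, so we may identify the underlying vector spaces.

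Throughout the paper, $m\geq2$ and $N_1,\dots,N_m\geq2$ are fixed. We set
\[
X\,=\,[N_1]\times\cdots\times[N_m],\qquad r\,=\,1+\sum_{i=1}^m(N_i-1),
\]
and call the elements of $X$ \emph{contexts}. We consider three operator systems on the same vector space:
\begin{align*}
\Tloc(A)&\,=\,\cl C(N_1,A)\omin\cdots\omin\cl C(N_m,A),\\
\Tq(A)&\,=\,\cl F(N_1,A)\omin\cdots\omin\cl F(N_m,A),\\
\Tns(A)&\,=\,\cl F(N_1,A)\omax\cdots\omax\cl F(N_m,A).
\end{align*}
The first of these is an operator subsystem of $C(\Omega_A)$, where $\Omega_A=\prod_iA^{N_i}$. A point $\alpha=(\alpha_1,\dots,\alpha_m)\in\Omega_A$, with $\alpha_i:[N_i]\to A$, is called a \emph{deterministic strategy}. For $x\in X$ and $a\in A^m$, let $e_{x,a}=e_{x_1,a_1}\otimes\cdots\otimes e_{x_m,a_m}$, and put
\[
\cl D_x(A)\,=\,{\rm span}\{e_{x,a}\,:\,a\in A^m\}.
\]
This is a commutative C$^*$-algebra, isomorphic to $\ell^\infty(A^m)$, which lies inside both $\Tloc(A)$ and $\Tq(A)$.

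A \emph{box} is a family of probability distributions $P(\cdot|x)$ on $A^m$, $x\in X$, such that $\sum_{a_i}P(a|x)$ does not depend on $x_i$, for each $i$. Thus all of our boxes are non-signalling. A box is \emph{local} if $P(\cdot|x)$ is the law of $(\alpha_1(x_1),\dots,\alpha_m(x_m))$ for a random deterministic strategy $\alpha$. It is \emph{quantum} if
\[
P(a|x)\,=\,\langle(E^1_{x_1,a_1}\otimes\cdots\otimes E^m_{x_m,a_m})\xi,\xi\rangle
\]
for some projection valued measures $(E^i_{t,a})_{a\in A}$ on finite dimensional Hilbert spaces and some unit vector $\xi$. Every box determines a linear functional $s$ by $s(e_{x,a})=P(a|x)$, and we do not distinguish between $P$ and $s$.

The next result is the general form of the correspondence in \cite[Section 7]{FKPT}. It is known (see \cite{Fritz,Lupini}), and we recall the argument for convenience.

\begin{proposition}\label{dictionary}
The state spaces of $\Tloc(A)$, $\Tq(A)$ and $\Tns(A)$ are, respectively, the set of local boxes, the closure of the set of quantum boxes, and the set of all boxes.
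\end{proposition}

\begin{proof}
The states of $\Tloc(A)$ are the restrictions of the probability measures on $\Omega_A$.

Quantum boxes are the vector states of tensor products of finite dimensional representations, and they form a convex set. Since a full free product of finite dimensional C$^*$-algebras is residually finite dimensional \cite{EL}, these representations determine the order of $\Tq(A)$. The second claim now follows from the Hahn--Banach theorem.

By Boca's theorem \cite{Boca}, a linear map $\phi:\cl F(N,A)\to\cl M_p$ is completely positive if and only if $\phi(e_{t,a})\geq0$ for all $t$ and $a$. Hence the dual of $\cl F(N,A)$ is the operator subsystem of $\ell^\infty([N]\times A)$ of the functions $f$ for which $\sum_af(t,a)$ is independent of $t$. The dual of a maximal tensor product of finite dimensional operator systems is the minimal tensor product of the duals \cite[Proposition 1.9]{FP}. Thus a functional on $\Tns(A)$ is positive exactly when it is non-negative on every $e_{x,a}$.
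\end{proof}

For a selfadjoint element $h$, we denote its three norms by $\|h\|_{\rm loc}$, $\|h\|_{\rm q}$ and $\|h\|_{\rm ns}$. Each is the supremum of $|s(h)|$ over the corresponding boxes, and so $\|h\|_{\rm loc}\leq\|h\|_{\rm q}\leq\|h\|_{\rm ns}$.

\begin{definition}
A \emph{game} is a non-zero element of the form $g=\sum_{x\in X}\pi(x)w_x$, where $\pi$ is a probability distribution on $X$, $w_x\in\cl D_x(A)$ and $0\leq w_x\leq1$. Its \emph{values} are $\wloc(g)=\|g\|_{\rm loc}$, $\wq(g)=\|g\|_{\rm q}$ and $\wns(g)=\|g\|_{\rm ns}$.
\end{definition}

We shall need products of boxes. Let $A_1,\dots,A_n$ be finite sets and let $B=A_1\times\cdots\times A_n$. The map that sends $e_{t,a}$ to the sum of the $e_{t,b}$ with $b_j=a$ extends to a $*$-homomorphism of the group C$^*$-algebras, in both the free and the commutative case. By functoriality, we obtain a linear map $\iota_j$ which is unital and completely positive from $\Tloc(A_j)$ to $\Tloc(B)$ and from $\Tq(A_j)$ to $\Tq(B)$. It restricts to a $*$-homomorphism of $\cl D_x(A_j)$ into $\cl D_x(B)$.

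Given boxes $s_j$ with outcomes in $A_j$, their \emph{product} $s$ is the box whose distribution in each context is the product of the $n$ given distributions. Then $s\circ\iota_j=s_j$, and the subalgebras $\iota_j(\cl D_x(A_j))$, $j\in[n]$, are independent with respect to $s$. A product of quantum boxes is quantum, as one sees by tensoring the vectors and the measurements. The product does not change the number of settings.

\section{Local Models on Stars}\label{s_stars}

This section contains the upper bound in \eqref{formula}. The \emph{star} $\St(z)$ of $z\in X$ is the set of contexts that differ from $z$ in at most one coordinate. Every star has $r$ elements, and every context belongs to exactly $r$ stars.

\begin{lemma}\label{star}
For every box $P$ and every $z\in X$, there is a local box $L_z$ such that $L_z(\cdot|x)=P(\cdot|x)$ for all $x\in\St(z)$.
\end{lemma}

\begin{proof}
Draw $b\in A^m$ from $P(\cdot|z)$ and set $\alpha_i(z_i)=b_i$ for all $i$. For $i\in[m]$ and $t\neq z_i$, let $x$ be obtained from $z$ by replacing $z_i$ with $t$. Draw $\alpha_i(t)$ from the law of the $i$th coordinate under $P(\cdot|x)$, conditioned on the other coordinates being $(b_j)_{j\neq i}$. Make these draws independently, given $b$.

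By the non-signalling condition, the coordinates other than the $i$th have the same joint law under $P(\cdot|x)$ as under $P(\cdot|z)$. Hence the conditioning is almost surely defined, and the outcomes of $\alpha$ in the context $x$ have law $P(\cdot|x)$.
\end{proof}

\begin{proposition}\label{upper}
Every game $g$ satisfies $\wns(g)\leq\frac{|X|}{r}\,\wloc(g)$.
\end{proposition}

\begin{proof}
Given a box $P$, the box $L=\frac1{|X|}\sum_zL_z$ is local, and $L(a|x)\geq\frac r{|X|}P(a|x)$ for all $a$ and $x$. Since $g$ is a non-negative combination of the elements $e_{x,a}$, we have $P(g)\leq\frac{|X|}rL(g)$.
\end{proof}

\section{From Positive Cones to Games}\label{s_games}

We now show that Proposition \ref{upper} cannot be improved, even for quantum boxes. We begin with the lemma that turns a difference between the cones of $\Tloc$ and $\Tq$ into a system of incompatible tests.

\begin{lemma}\label{amplify}
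Let $E\subseteq X$ and $h=\sum_{x\in E}h_x$, where each $h_x\in\cl D_x(A)$ is selfadjoint. Suppose that $h$ is positive in $\Tloc(A)$ and that $s(h)<0$ for some quantum box $s$. Then, for every $\varepsilon>0$, there exist a finite set $B$, a quantum box $s'$ with outcomes in $B$, and projections $w_x\in\cl D_x(B)$, $x\in E$, such that
\begin{enumerate}
\item[(i)] $s'(w_x)\geq1-\varepsilon$ for every $x\in E$;
\item[(ii)] $\prod_{x\in E}w_x=0$ in $C(\Omega_B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=A^n$, let $s'$ be the product of $n$ copies of $s$, and put
\[
\Phi\,=\,\frac1n\sum_{j=1}^n\iota_j\,.
\]
The map $\Phi:\Tloc(A)\to\Tloc(B)$ is completely positive, so $\Phi(h)$ is a non-negative function on $\Omega_B$. Set $\delta=-s(h)/|E|>0$. Let $w_x\in\cl D_x(B)$ be the spectral projection of $\Phi(h_x)$ for the interval $(-\infty,s(h_x)+\delta)$.

With respect to $s'$, the element $\Phi(h_x)$ is the average of $n$ independent random variables, each of mean $s(h_x)$ and bounded by $\|h_x\|$. Chebyshev's inequality gives $s'(1-w_x)\leq\|h_x\|^2/(n\delta^2)$, and so (i) holds for large $n$.

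If $\alpha\in\Omega_B$ satisfied $w_x(\alpha)=1$ for all $x\in E$, then we would have
\[
0\,\leq\,\Phi(h)(\alpha)\,=\,\sum_{x\in E}\Phi(h_x)(\alpha)\,<\,s(h)+|E|\delta\,=\,0.
\]
This proves (ii).
\end{proof}

We next find a large supply of sets $E$ to which Lemma \ref{amplify} applies. Let $V=\{(i,t):i\in[m],\,t\in[N_i]\}$. For $x\in X$, let $v_x\in\bb Z^V$ be the indicator vector of the set $\{(i,x_i):i\in[m]\}$.

\begin{definition}
A subset $E\subseteq X$ is \emph{independent} if the vectors $v_x$, $x\in E$, are linearly independent modulo $2$. A minimal subset that is not independent is called a \emph{circuit}.
\end{definition}

When $m=2$, the contexts are the edges of a complete bipartite graph, the independent sets are its forests, and the circuits are its cycles. In general, every $v_x$ lies in the subspace of $(\bb Z/2\bb Z)^V$ on which the $m$ sums $\sum_tv(i,t)$ coincide. This subspace has dimension $|V|-(m-1)=r$. Hence
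\begin{equation}\label{rank}
|E|\,\leq\,r\quad\mbox{for every independent set }E.
\end{equation}

\begin{lemma}\label{circuit}
Let $C$ be a circuit and let $A=\{1,-1\}$. There exist selfadjoint elements $h_x\in\cl D_x(A)$, $x\in C$, such that $h=\sum_{x\in C}h_x$ is positive in $\Tloc(A)$, while $s(h)\leq-\frac14$ for some quantum box $s$.
\end{lemma}

\begin{proof}
Let $u_t=e_{t,1}-e_{t,-1}$ be the group generators, and put
\[
u_x\,=\,u_{x_1}\otimes\cdots\otimes u_{x_m},\qquad f_x\,=\,\tfrac12(1-u_x)\in\cl D_x(A).
\]
Since $C$ is a circuit, $\sum_{x\in C}v_x\equiv0$ modulo $2$. Therefore $\prod_{x\in C}u_x=1$ in $C(\Omega_A)$. At each point of $\Omega_A$, an even number of the projections $f_x$, $x\in C$, thus take the value $1$. It follows that, for every $x^0\in C$, the element
\[
h\,=\,\sum_{x\in C\setminus\{x^0\}}f_x\;-\;f_{x^0}
\]
is positive in $\Tloc(A)$.

For $\varphi\in\bb R^V$, represent the generator $u_t$ of the $i$th party by the selfadjoint unitary
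\[
\left[\begin{array}{cc}0&\exp(-{\rm i}\varphi(i,t))\\ \exp({\rm i}\varphi(i,t))&0\end{array}\right].
\]
Let $s$ be the quantum box given by the vector $2^{-1/2}(\delta_0^{\otimes m}+\delta_1^{\otimes m})$, where $\delta_0,\delta_1$ is the standard basis of $\bb C^2$. Writing $\theta_x=\langle\varphi,v_x\rangle$, we have $s(u_x)=\cos\theta_x$, and so $s(f_x)=\sin^2(\theta_x/2)$.

The vectors $v_x$ are distinct and non-zero modulo $2$, so $|C|\geq3$. We claim that $\varphi$ and distinct $x^0,x^1,x^2\in C$ can be chosen with
\begin{equation}\label{angles}
\theta_{x^0}=\frac{2\pi}3,\qquad|\theta_{x^1}|,|\theta_{x^2}|\leq\frac\pi3,\qquad\theta_x=0\ \mbox{ for all other }x\in C.
\end{equation}
If the vectors $v_x$, $x\in C$, are linearly independent over $\bb R$, then the angles $\theta_x$ can be prescribed arbitrarily and the claim is clear.

Suppose that they are not. Any $|C|-1$ of them are independent modulo $2$, and hence over $\bb R$. So they satisfy a relation $\sum_{x\in C}n_xv_x=0$ that is unique up to a scalar, and every $n_x$ is non-zero. The range of the map $\varphi\mapsto(\theta_x)_{x\in C}$ is then the hyperplane $\sum_xn_x\theta_x=0$. Choose $x^0$ with $|n_{x^0}|$ minimal, and let $x^1,x^2$ be any two other elements of $C$. Put $\theta_{x^0}=2\pi/3$, put $\theta_{x^k}=-\frac\pi3\,n_{x^0}/n_{x^k}$ for $k=1,2$, and let the other angles be $0$. This point lies in the hyperplane and satisfies \eqref{angles}, which proves the claim.

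With this choice, $s(h)\leq2\sin^2(\pi/6)-\sin^2(\pi/3)=-\frac14$.
\end{proof}

Since the number of outcomes is free, all the circuits can be tested by a single box.

\begin{proposition}\label{universal}
For every $\varepsilon>0$, there exist a finite set $A$, a quantum box $s$ with outcomes in $A$, and projections $w_x\in\cl D_x(A)$, $x\in X$, such that
\begin{enumerate}
\item[(i)] $s(w_x)\geq1-\varepsilon$ for every $x\in X$;
\item[(ii)] for every $\alpha\in\Omega_A$, the set $W(\alpha)=\{x\in X:w_x(\alpha)=1\}$ is independent.
\end{enumerate}
\end{proposition}

\begin{proof}
For each circuit $C$, apply Lemma \ref{amplify} to the element provided by Lemma \ref{circuit}, with $2^{-|X|}\varepsilon$ in place of $\varepsilon$. We obtain a set $B_C$, a quantum box $s_C$ and projections $w_x^C$, $x\in C$. Let $A=\prod_CB_C$, let $s$ be the product of the boxes $s_C$, and put
\[
w_x\,=\,\prod_{C\ni x}\iota_C(w^C_x)\in\cl D_x(A).
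\]
There are at most $2^{|X|}$ circuits, so $s(1-w_x)\leq\sum_{C\ni x}s_C(1-w_x^C)\leq\varepsilon$.

If $W(\alpha)$ contained a circuit $C$, then the $B_C$-component of $\alpha$ would be a point of $\Omega_{B_C}$ at which $\prod_{x\in C}w_x^C$ equals $1$. This is impossible by Lemma \ref{amplify}(ii).
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Taking suprema over all finite sets of outcomes and all games, we have
\[
\sup_g\frac{\wq(g)}{\wloc(g)}\,=\,\sup_g\frac{\wns(g)}{\wloc(g)}\,=\,\frac{N_1\cdots N_m}{1+\sum_{i=1}^m(N_i-1)}\,.
\]
More precisely, for every $\varepsilon>0$ there is a game $g$ with uniformly distributed questions such that $\wq(g)\geq1-\varepsilon$ and $\wloc(g)\leq r/|X|$.
\end{theorem}

\begin{proof}
Let $g=\frac1{|X|}\sum_xw_x$, with the projections of Proposition \ref{universal}. Then $\wq(g)\geq s(g)\geq1-\varepsilon$. By \eqref{rank}, $g(\alpha)=|W(\alpha)|/|X|\leq r/|X|$ for every $\alpha\in\Omega_A$. The upper bound is Proposition \ref{upper}.
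\end{proof}

\begin{remark}
The boxes of the commuting operator model lie between the quantum boxes and the non-signalling ones, so the same supremum is obtained for them. This holds equally for any operator system structure between $\Tq$ and $\Tns$. For two players with two questions each, the value $4/3$ can also be read off from \cite{ZRGW}.
\end{remark}

\section{Arbitrary Bell Functionals}\label{s_signed}

In this section, $m=2$ and $N_1=N_2=N$. We allow coefficients of both signs, and set
\[
\lambda_{\rm q}(N)\,=\,\sup_h\frac{\|h\|_{\rm q}}{\|h\|_{\rm loc}}\,,\qquad\lambda_{\rm ns}(N)\,=\,\sup_h\frac{\|h\|_{\rm ns}}{\|h\|_{\rm loc}}\,.
\]
The suprema are over all finite sets of outcomes and all non-zero selfadjoint $h$. The number $\lambda_{\rm q}(N)$ is the largest violation with $N$ settings in the sense of \cite{JPPVW,JP}.

\begin{theorem}\label{signed}
For every $N\geq2$,
\[
N-\frac{N-1}{2N-1}\,\leq\,\lambda_{\rm q}(N)\,\leq\,\lambda_{\rm ns}(N)\,\leq\,N+\frac{N-1}{2N-1}\,.
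\]
\end{theorem}

\begin{proof}
Put $p=r/|X|=(2N-1)/N^2$. Let $g$ be as in Theorem \ref{main}, and let $h=g-\frac p2\,1$. Since $0\leq g\leq p\,1$ in $\Tloc(A)$, we have $\|h\|_{\rm loc}\leq p/2$. On the other hand, $\|h\|_{\rm q}\geq1-\varepsilon-p/2$. Letting $\varepsilon\to0$ gives
\[
\lambda_{\rm q}(N)\,\geq\,\frac2p-1\,=\,N-\frac{N-1}{2N-1}\,.
\]

For the upper bound, let $P$ be a box with one-party marginals $P_1$ and $P_2$, and put $P_0(a|x)=P_1(a_1|x_1)P_2(a_2|x_2)$. We modify the random strategy $\alpha$ of Lemma \ref{star} in two ways. Note that each $\alpha_i(t)$ has law $P_i(\cdot|t)$.

First, replace $\alpha_1(z_1)$ and $\alpha_2(z_2)$ by new, independent samples from $P_1(\cdot|z_1)$ and $P_2(\cdot|z_2)$. The resulting local box $L_z'$ agrees with $P_0$ on $\St(z)$, and with $L_z$ outside $\St(z)$. If $L$ and $L'$ denote the averages of $L_z$ and $L_z'$ over $z\in X$, then
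\[
L-L'\,=\,p\,(P-P_0).
\]

Second, keep $\alpha_1(z_1)$ and all of $\alpha_2$, and replace each $\alpha_1(t)$, $t\neq z_1$, by a new, independent sample from $P_1(\cdot|t)$. The resulting local box agrees with $P$ when $x_1=z_1$, and with $P_0$ otherwise. Its average over $z$ is the local box $M=\frac1NP+(1-\frac1N)P_0$. Consequently,
\[
P\,=\,M+\Big(1-\frac1N\Big)(P-P_0)\,=\,M+\frac{N(N-1)}{2N-1}\,(L-L').
\]
Thus $|P(h)|\leq\big(1+\frac{2N(N-1)}{2N-1}\big)\|h\|_{\rm loc}$ for every selfadjoint $h$, and this constant equals $N+\frac{N-1}{2N-1}$.
\end{proof}

\section{Games of Polynomial Size}\label{s_poly}

We again take $m=2$ and $N_1=N_2=N$. The product in Proposition \ref{universal} has one factor for each cycle of a complete bipartite graph. We show here that $O(\log N)$ randomly placed factors are enough, at the price of a constant in the violation.

We use the magic square game of Mermin and Peres \cite{Mermin2,Peres}, in the form given in \cite{CHTW}. Alice receives a row of a $3\times3$ array and fills it with three signs whose product is $1$. Bob receives a column and fills it with three signs whose product is $-1$. They win if they agree on the common entry. Each player has four possible answers, and there is a quantum box of local dimension $4$ that wins on every pair of questions.

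Let $n=\lceil200\ln N\rceil$, and let $\rho,\kappa:[N]\to[3]^n$ be two maps. We define a game $g_{\rho,\kappa}$ with uniformly distributed questions $(x,y)\in[N]^2$. The players play $n$ magic square games, the $j$th with row $\rho_j(x)$ and column $\kappa_j(y)$, and they must win all of them. The product box wins with certainty. It has $4^n$ outcomes and local dimension $4^n$, and $4^n\leq4N^{278}$.

The idea of enumerating the answers only on a small sample of questions, which is used below, is familiar from the theory of free games \cite{AIM}.

\begin{lemma}\label{codes}
The maps $\rho$ and $\kappa$ can be chosen so that the following statement holds, together with the statement obtained by interchanging the players. Let $T$ be a non-empty set of questions of Bob, with an answer fixed for each of them. Then fewer than $60|T|$ questions of Alice admit an answer that wins against three distinct elements of $T$.
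\end{lemma}

\begin{proof}
Choose all the entries $\rho_j(x)$ and $\kappa_j(y)$ independently and uniformly. Call $j\in[n]$ \emph{good} for a triple of distinct questions $y,y',y''$ if $\kappa_j(y)$, $\kappa_j(y')$ and $\kappa_j(y'')$ are distinct. This happens with probability $2/9$. By Hoeffding's inequality, a given triple has fewer than $n/9$ good indices with probability at most $e^{-2n/81}\leq N^{-4}$. So, with probability at least $5/6$, every triple has at least $n/9$ good indices. Fix such a $\kappa$.

Fix a triple of Bob's questions, with answers. If $j$ is good, then the three answers fill the $j$th array, and the product of its nine entries is $-1$. Some row therefore has product $-1$. If $\rho_j(x)$ is such a row, then no answer to $x$ wins against the whole triple. Hence a given question $x$ admits a winning answer with probability at most $(2/3)^{n/9}\leq e^{-0.045n}$. For distinct $x$ these events are independent, even if different triples are used.

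Suppose that the statement fails for a set $T$ with $t$ elements. There are at most $(N4^n)^t$ choices of $T$ and its answers. There are at most $N^{240t}$ choices of $60t$ distinct questions of Alice and of a triple in $T$ for each of them. Since $N\leq e^{0.005n}$ and $N4^n\leq e^{1.4n}$, the probability of failure is at most
\[
\sum_{t\geq1}\big(e^{1.4n}\,e^{1.2n}\,e^{-2.7n}\big)^t\,=\,\sum_{t\geq1}e^{-0.1nt}\,<\,\frac16\,,
\]
where we have used $n\geq139$. Altogether, the statement fails with probability less than $1/3$.

The same argument applies with the players interchanged, because three rows of product $1$ force some column to have product $1$. Thus both statements hold with positive probability.
\end{proof}

\begin{theorem}\label{poly}
For every $N\geq2$, there is a two-player game $g$ with $N$ questions and at most $4N^{278}$ answers per player such that $\wloc(g)\leq4000/N$ and $\wq(g)=1$. The quantum value is attained in local dimension at most $4N^{278}$.
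\end{theorem}

\begin{proof}
Let $g=g_{\rho,\kappa}$, with $\rho$ and $\kappa$ as in Lemma \ref{codes}. Fix a deterministic strategy. Regard the pairs of questions on which it wins as the edges of a bipartite graph with $2N$ vertices. We must show that there are at most $4000N$ edges.

Suppose that there are more. By repeatedly deleting vertices of degree less than $2000$, we reach a non-empty subgraph of minimal degree at least $2000$. Let $U_0$ and $T_0$ be its sets of questions of Alice and of Bob. By symmetry, we may assume that $|U_0|\geq|T_0|$.

Form $T\subseteq T_0$ by keeping each element independently with probability $1/200$. Let $U$ be the set of vertices in $U_0$ that have at least three neighbours in $T$. Among $2000$ fixed neighbours of a vertex, the number that are kept has mean $10$ and variance at most $10$. By Chebyshev's inequality, each vertex of $U_0$ lies in $U$ with probability at least $1-\frac{10}{64}>\frac12$. Hence
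\[
\bb E\big(|U|-60|T|\big)\,\geq\,\tfrac12|U_0|-\tfrac3{10}|T_0|\,>\,0.
\]
For some choice of $T$ we therefore have $|U|>60|T|$. Then $U$ is non-empty, and hence so is $T$. This contradicts Lemma \ref{codes}.
\end{proof}

We have not tried to optimise the constants. By Proposition \ref{upper}, the order $1/N$ is the best possible.

\section{Inefficient Detectors}\label{s_detect}

We return to general $m$ and $N_1,\dots,N_m$. Suppose that the detector of the $i$th party registers its outcome with probability $\eta_i\in[0,1]$, independently of everything else, and otherwise reports a symbol $\bot\notin A$. Define unital completely positive maps $\gamma_i(\eta):\cl F(N_i,A\cup\{\bot\})\to\cl F(N_i,A)$ by
\[
\gamma_i(\eta)(e_{t,a})\,=\,\eta\,e_{t,a}\quad(a\in A),\qquad\gamma_i(\eta)(e_{t,\bot})\,=\,(1-\eta)1.
\]
If the ideal experiment is described by a box $s$, then the observed one is described by
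\[
s^\eta\,=\,s\circ\big(\gamma_1(\eta_1)\otimes\cdots\otimes\gamma_m(\eta_m)\big).
\]
Our aim is to find all $\eta=(\eta_1,\dots,\eta_m)$ for which $s^\eta$ is always local. The answer involves the numbers
\[
\tau_i\,=\,\frac{N_i\eta_i-1}{(N_i-1)\eta_i}\quad\mbox{if }\eta_i\geq\frac1{N_i},\qquad\tau_i\,=\,0\quad\mbox{otherwise}.
\]
Note that $0\leq\tau_i\leq1$. We start with the basic local models, which appear in \cite{MP}.

\begin{lemma}\label{basic}
Let $j\in[m]$, and suppose that $\eta_i\in\{0,1/N_i\}$ for all $i\neq j$. Then $s^\eta$ is local for every box $s$.
\end{lemma}

\begin{proof}
Choose $z\in X$ uniformly, and then choose $\alpha$ as in Lemma \ref{star}. Party $j$ reports $\alpha_j(x_j)$ with probability $\eta_j$. A party $i\neq j$ reports $\alpha_i(x_i)$ if $\eta_i=1/N_i$ and $x_i=z_i$. In all other cases $\bot$ is reported.

In a fixed context $x$, the parties register outcomes independently and with the required probabilities. Condition on $z$ and on the set $J$ of parties that do so. Then $x$ agrees on $J$ with a context in $\St(z)$. By Lemma \ref{star} and the non-signalling condition, the reported outcomes are distributed as the marginal of $s$ on $J$ in the context $x$.
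\end{proof}

\begin{theorem}\label{detect}
The following statements are equivalent:
\begin{enumerate}
\item $s^\eta$ is local for every box $s$, with any finite set of outcomes;
\item $s^\eta$ is local for every quantum box $s$, with any finite set of outcomes;
\item $\tau_1+\cdots+\tau_m\leq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. Suppose that $\sum_i\tau_i>1$. Then at least two of the $\tau_i$ are positive. The remaining parties may be given a constant outcome and ignored, since a marginal of a local box is local. So we may assume that $\eta_i>1/N_i$ for all $i$. Consider the polynomial
\[
F(k_1,\dots,k_m)\,=\,\sum_{j=1}^m\frac{N_jk_j-1}{N_j-1}\prod_{i\neq j}k_i\;-\;\prod_{i=1}^mk_i\,.
\]
It is affine in each variable, it is at most $m$ on $[0,1]^m$, and
\[
F(\eta)\,=\,\eta_1\cdots\eta_m\,(\tau_1+\cdots+\tau_m-1)\,>\,0.
\]
Choose $\varepsilon>0$ with $m|X|\varepsilon<F(\eta)$, and let $s$ and $w_x$ be as in Proposition \ref{universal}. Assume that $s^\eta$ is given by a random deterministic strategy $\alpha$ with outcomes in $A\cup\{\bot\}$. Put
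\[
S_i\,=\,\{t\in[N_i]:\alpha_i(t)\neq\bot\},\qquad k_i\,=\,|S_i|/N_i.
\]
For $J\subseteq[m]$, the product $\prod_{i\in J}k_i$ is the proportion of contexts in which all the parties in $J$ register an outcome. Its expectation is $\prod_{i\in J}\eta_i$. Hence $\bb E\,F(k)=F(\eta)$.

Call $\alpha$ \emph{successful} if its outcomes pass the test $w_x$ for every $x\in S_1\times\cdots\times S_m$. By Proposition \ref{universal}(i), $\alpha$ is unsuccessful with probability at most $|X|\varepsilon$. We claim that $F(k)\leq0$ whenever $\alpha$ is successful.

If $k_j=0$ for some $j$, then $F(k)=-(N_j-1)^{-1}\prod_{i\neq j}k_i\leq0$. Suppose that all the sets $S_i$ are non-empty. Replacing $\bot$ by a fixed element of $A$ and using Proposition \ref{universal}(ii), we see that $S_1\times\cdots\times S_m$ is independent. If two of the sets $S_i$ had at least two elements each, then this product would contain four contexts whose vectors $v_x$ sum to zero modulo $2$. So there is an index $j$ such that $k_i=1/N_i$ for all $i\neq j$, and then
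\[
F(k)\,=\,\Big(\frac{N_jk_j-1}{N_j-1}-k_j\Big)\prod_{i\neq j}k_i\,=\,\frac{k_j-1}{N_j-1}\prod_{i\neq j}k_i\,\leq\,0.
\]
This proves the claim. It follows that $F(\eta)=\bb E\,F(k)\leq m|X|\varepsilon$, a contradiction.

$(3)\Rightarrow(1)$. Discarding registered outcomes at random preserves locality, and raising $\eta_i$ to $1/N_i$ does not change $\tau_i$. So we may assume that $\eta_i\geq1/N_i$ for all $i$. Put $\beta_i=\gamma_i(1/N_i)$ and $\nu_i=(1-1/N_i)\gamma_i(0)$. Since $\gamma_i(\eta)$ is affine in $\eta$,
\[
\gamma_i(\eta_i)\,=\,N_i\eta_i\,(\beta_i-\tau_i\nu_i),\qquad\gamma_i(1)\,=\,N_i\,(\beta_i-\nu_i).
\]
For $J\subseteq[m]$, let $\sigma_J$ be the composition of $s$ with the tensor product map whose $i$th factor is $\nu_i$ if $i\in J$ and $\beta_i$ otherwise. By Lemma \ref{basic}, the functionals $\sigma_J$ and $\sigma_J-\sigma_{J\cup\{i\}}$, $i\notin J$, are positive on $\Tloc(A\cup\{\bot\})$.

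Write $\tau_J=\prod_{i\in J}\tau_i$. Then $s^\eta$ is a positive multiple of $\sum_J(-1)^{|J|}\tau_J\sigma_J$. A set $J'$ of odd size can be written in exactly $|J'|$ ways as $J\cup\{i\}$ with $i\notin J$. Therefore
\begin{align*}
\sum_J(-1)^{|J|}\tau_J\sigma_J\,=\,\sum_{|J|\ {\rm even}}\tau_J\Big[&\Big(1-\sum_{i\notin J}\frac{\tau_i}{|J|+1}\Big)\sigma_J\\
&+\sum_{i\notin J}\frac{\tau_i}{|J|+1}\big(\sigma_J-\sigma_{J\cup\{i\}}\big)\Big].
\end{align*}
By (3), all the coefficients on the right are non-negative. Hence $s^\eta$ is a state of $\Tloc(A\cup\{\bot\})$, and it is local by Proposition \ref{dictionary}.
\end{proof}

\begin{corollary}\label{thresholds}
Suppose that all the detectors have the same efficiency $\eta$.
\begin{enumerate}
\item[(i)] For two parties with $N_1$ and $N_2$ settings, some quantum box remains nonlocal if and only if $\eta>\dfrac{N_1+N_2-2}{N_1N_2-1}$.
\item[(ii)] For $m$ parties with $N$ settings each, some quantum box remains nonlocal if and only if $\eta>\dfrac m{(m-1)N+1}$.
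\end{enumerate}
\end{corollary}

\begin{proof}
Each $\tau_i$ is a strictly increasing function of $\eta$ on $[1/N_i,1]$ and vanishes below $1/N_i$. In both cases, the stated number is at least $1/N_i$ for every $i$, and it solves the equation $\sum_i\tau_i=1$.
\end{proof}

For two parties with $N$ settings each, the threshold is thus $2/(N+1)$. It equals $1/2$ for three settings and $2/5$ for four, whereas the four-setting construction of \cite{VPB} needs an efficiency of about $0.618$. If one of the two detectors is perfect, then Theorem \ref{detect} gives the threshold $1/N$ for the other, in agreement with \cite{VPB}.

Our results leave two quantitative questions open.

\begin{question}
What is the exact value of $\lambda_{\rm q}(N)$? Is it equal to $\lambda_{\rm ns}(N)$ for every $N$?
\end{question}

\begin{question}
What is the infimum of the exponents $c$ for which a violation of order $N$ can be obtained with $N$ settings and $O(N^c)$ outcomes? The bound $O(K)$ quoted in the introduction gives $c\geq1$, and Theorem \ref{poly} shows that the infimum is finite.
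\end{question}

\end{document}
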